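\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Col}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The collapse map of the mean curvature flow]
{The collapse map of the mean curvature flow for isoparametric submanifolds and foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Terng showed that each focal submanifold of a Euclidean isoparametric family is the limit of exactly one mean curvature flow of parallel submanifolds. We find the exact range of this statement among singular Riemannian foliations with compact leaves and basic mean curvature, in any complete manifold. The flows that collapse onto a given leaf from a given stratum form a compact connected space, whose \v Cech cohomology we compute. This space is a point if and only if the corresponding stratum of the slice has only one minimal leaf. For polar slices, the successive collapse times are coordinates for the flow through all its singularities. In the Euclidean isoparametric case we also find the optimal H\"older exponents of the collapse map and its inverse.
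\end{abstract}

\maketitle

\section{Introduction}

A family of submanifolds $M_t$ of a Riemannian manifold is a {\it mean curvature flow} (MCF) if its velocity is the mean curvature vector $H$. In higher codimension there are few initial data for which the flow can be followed to its end. Among them are the compact {\it isoparametric} submanifolds of $\R^N$, those with flat normal bundle and constant principal curvatures in parallel normal directions. The main theorem of Liu and Terng \cite{LT1} makes four assertions about them:
\begin{enumerate}
\item[(a)] the flow collapses in finite time onto a focal submanifold;
\item[(b)] the singularity has type I when the collapsing fibres are spheres;
\item[(c)] each focal submanifold occurs as a limit;
\item[(d)] different parallel submanifolds in one sphere have different limits.
\end{enumerate}

Assertions (a) and (b) are now known in far greater generality. A singular Riemannian foliation is {\it generalized isoparametric} if the mean curvature of its regular leaves is basic. Examples are the orbits of any compact connected group of isometries, and all singular Riemannian foliations of spheres and Euclidean spaces. Following Pacini's work on orbits \cite{P}, Alexandrino and Radeschi \cite{AR} proved that a finite time singularity of the flow of a compact leaf in a compact manifold is a collapse onto a smaller leaf, and always has type I. See \cite{ACG} for noncompact manifolds and \cite{LT2,LiR} for negative times.

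Assertions (c) and (d) say that the collapse can be reversed in exactly one way. Koike \cite{K} extended this to equifocal submanifolds of symmetric spaces of compact type. For the classical root systems, the reversed equation was also solved uniquely from boundary data by Voit and Woerner \cite{VW}. These arguments use explicit formulas for $H$. The purpose of this paper is to decide in general when the collapse is uniquely reversible, and to describe what happens otherwise.

Throughout, $\F$ is a generalized isoparametric foliation with compact connected leaves on a complete manifold $X$. Let $L$ be a singular leaf and $p\in L$. The normal space $V=\nu_pL$ carries the {\it slice foliation} $\F_p$. Write $V=V_0\oplus V_1$, where $V_0$ is the subspace of point leaves. A {\it slice stratum} of $L$ is a stratum $\sigma$ of $\F_p$ in the unit sphere of $V_1$. Every leaf near $L$ of larger dimension passes through a point $\exp_p(v_0+r\theta)$ with $v_0\in V_0$, $r>0$ and $\theta$ in some slice stratum $\sigma$; we say it has {\it type} $\sigma$. Leaves of $\F_p$ that belong to the same leaf of $\F$ differ by a finite holonomy group $\Gamma$. Let $\sigma^*$ be the image of $\sigma$ in $(V/\F_p)/\Gamma$.

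Denote by $\Col(L,\sigma)$ the set of germs of flows $M_t$, $t<0$, of leaves of type $\sigma$ that converge to $L$ as $t\to0$. We will see that they all extend to a common interval. Evaluation at a time in this interval gives $\Col(L,\sigma)$ its topology.

\begin{thm}\label{A}
Let $L$ be a singular leaf and $\sigma$ a slice stratum of $L$.
\begin{enumerate}
\item $\Col(L,\sigma)$ is nonempty, compact and connected, and has the \v Cech cohomology of $\sigma^*$.
\item $\Col(L,\sigma)$ consists of one flow if and only if $\sigma$ contains exactly one leaf of $\F_p$ that is minimal in the unit sphere. Otherwise it is uncountable.
\item If $\F_p$ is polar, then $\Col(L,\sigma)$ consists of one flow for every $\sigma$.
\end{enumerate}
\end{thm}

Part (3) applies to every polar action and every isoparametric foliation with compact leaves, with no assumption on the curvature of $X$ or of the sections. By \cite{LyT} it applies whenever $X/\F$ is a Riemannian orbifold. In Euclidean space we obtain the following form of (c) and (d).

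\begin{cor}\label{E}
Let $\F$ be a singular Riemannian foliation of $\R^N$ with compact leaves, having the origin as a singular leaf. Let the {\it collapse map} $\kappa$ send each regular leaf in the unit sphere to the limit of its MCF in $\R^N$. Then $\kappa$ is a continuous proper map onto the space of singular leaves in the open unit ball, and its fibres are connected. It is a homeomorphism if and only if the regular slice stratum of each singular leaf contains only one minimal leaf.
\end{cor}

After a collapse the flow can be restarted from the limit leaf. This defines the {\it extended flow} $\Phi_t$ on $X/\F$, which runs until it leaves every compact set. When $\F_p$ is polar, $V_1/\F_p$ is a closed Weyl chamber, and we can record the time at which $\Phi_t$ reaches each wall.

\begin{thm}\label{B}
\begin{enumerate}
\item The extended flow is a continuous local semiflow on $X/\F$.
\item Suppose that $\F_p$ is polar, its chamber has $k$ walls, and $\Gamma$ is trivial. Let $\Sigma$ be the manifold of leaves near $L$ with the dimension of $L$, and $\varphi_t$ the MCF on $\Sigma$. For a leaf $M$ near $L$, let $T_i(M)$ be the time at which $\Phi_t(M)$ reaches the $i$-th wall. There is a map $z$ such that
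\[\Theta=(z,T_1,\dots,T_k)\]
is a homeomorphism from a neighbourhood of $L$ in $X/\F$ onto a neighbourhood of $(L,0)$ in $\Sigma\times[0,\infty)^k$. It carries $\Phi_t$ to
\[(z,s_1,\dots,s_k)\longmapsto\big(\varphi_tz,\,(s_1-t)_+,\dots,(s_k-t)_+\big).\]
\end{enumerate}
\end{thm}

The proof is local, and $\Gamma$ always becomes trivial on a finite cover of a tube about $L$. In the original setting the coordinates are global, and (d) has a sharp quantitative form.

\begin{thm}\label{C}
Let $M\subset\R^N$ be a compact full isoparametric submanifold of codimension $k$, centred at the origin. Identify its parallel and focal submanifolds with the points of the closed Weyl chamber $\bar C\subset\R^k$. Let $h$ be the largest degree of a basic invariant of the Weyl group.
\begin{enumerate}
\item The map $(T_1,\dots,T_k):\bar C\to[0,\infty)^k$ is a homeomorphism. Thus the $k$ collapse times can be prescribed arbitrarily, and they determine the initial submanifold.
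\item If $k\ge2$, there is a constant $c$ such that all unit vectors $x,y\in C$ satisfy
\[\tfrac18\,|x-y|^2\ \le\ |\kappa(x)-\kappa(y)|\ \le\ c\,|x-y|^{1/h}.\]
For every such $M$, both exponents are optimal.
\end{enumerate}
\end{thm}

We do not classify the foliations of spheres that satisfy the criterion of Theorem \ref{A}(2), but we disprove the two simplest guesses. Polarity is not necessary: (c), (d) and Theorem \ref{C}(1) hold for infinitely many foliations that are neither polar nor homogeneous. Contractibility of $\sigma^*$ is not sufficient: $\Col(L,\sigma)$ can be a closed $3$-ball.

The proof of Theorem \ref{A} uses Huisken's rescaling and Gaussian area \cite{Hu} to write the flow as an exponentially small perturbation of a gradient flow. The topological step adapts the standard argument that an attractor has the shape of its basin (cf.\ \cite{KR}). Uniqueness comes from a \L ojasiewicz inequality, so no nondegeneracy is assumed.

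Section \ref{s2} collects the facts we use about foliations. Theorem \ref{A} is proved in Section \ref{s3}. Section \ref{s4} contains the proofs of Theorem \ref{B}, Corollary \ref{E} and Theorem \ref{C}(1). The H\"older estimates are in Section \ref{s5} and the examples in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Strata and slices}
A {\it stratum} is a component of the union of all leaves of one dimension. It is a submanifold, on which $\F$ is a regular Riemannian foliation with finite holonomy groups. A vector field on a stratum is {\it foliate} if it projects to the local leaf spaces. Its flow then takes leaves to leaves. The leaves are equidistant, so $X/\F$ is a metric space.

The foliation $\F_p$ has compact leaves and is invariant under dilations. It is the product of the point foliation of $V_0$ and its restriction to $V_1$. We use the slice theorem \cite{Mo,MR} in the following form. Let $l=\dim L$. The normal exponential map and a suitable orthogonal trivialization of $\nu L$ give coordinates
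\begin{equation}\label{chart}
(u,v)\in\R^l\times V,\qquad |u|,|v|<\ep,
\end{equation}
near $p$. In them the metric is Euclidean at the origin and $\F$ is the product foliation $\R^l\times\F_p$. The leaf space of the $\ep$-tube about $L$ is $(\{|v|<\ep\}/\F_p)/\Gamma$, where $\Gamma$ is a finite quotient of $\pi_1(L)$ whose elements are induced by linear isometries of $V$.

We also need two further results. The leaves of $\F_p$ are the fibres of a polynomial map \cite{LyR}. The slice $\F_p$ is polar if and only if $X/\F$ is a Riemannian orbifold near $L$ \cite[Theorem 1.4]{LyT}; in particular this is an open condition on $L$.

\subsection{The flow of a leaf}
The next two lemmas are essentially in \cite{AR}. We give short proofs, since the second computation is needed again for a family of metrics. Let $L$ be any leaf and $\rho=\dist(\cdot,L)$. Near $L$ the function $\rho^2$ is smooth and basic, that is, constant on leaves.

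\begin{lem}\label{basic}
On each stratum, $H$ is a tangent foliate vector field.
\end{lem}

\begin{proof}
On the regular part, $\Delta\rho^2$ is the Laplacian of $\rho^2$ in the leaf space minus $\langle H,\nabla\rho^2\rangle$. So it is basic there, and by continuity it is basic near $L$. Let $H(u)\in V$ be the mean curvature vector of $L$ in the coordinates \eqref{chart}. Then
\[\Delta\rho^2=2\dim V-2\langle H(u),v\rangle+O(|v|^2).\]
By dilation invariance, $\langle H(u),v\rangle$ is basic. Hence $H(u)$ does not depend on $u$. It is the only maximum point of a basic function on the sphere $|v|=|H(u)|$, so it lies in $V_0$. Since the stratum of $L$ is locally $\R^l\times V_0$ and $L$ is arbitrary, the lemma follows.
\end{proof}

The MCF of a leaf $M$ is therefore given by an ODE on its stratum. Let $T(M)$ be its maximal time of existence.

\begin{lem}\label{dist}
There are $\ep\in(0,1)$ and $c_0>0$ such that, along any MCF $M_t$ of leaves in $\{\rho\le\ep\}$, we have $|(\rho^2)'|\le c_0$. If $\dim M_t>\dim L$, then $(\rho^2)'\le-1$.
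\end{lem}

\begin{proof}
The Laplacian of $\rho^2$ on $M_t$ vanishes, so
\begin{equation}\label{hess}
(\rho^2)'=\langle H,\nabla\rho^2\rangle=-\tr_{TM_t}\Hess\rho^2 .
\end{equation}
The Hessian has $\dim L$ eigenvalues of size $O(\rho)$, and the others are $2+O(\rho)$. Its trace on a subspace of dimension greater than $\dim L$ is thus at least $2-O(\rho)$.
\end{proof}

\begin{cor}\label{trap}
\begin{enumerate}
\item A flow with $T<\infty$ that stays in a compact set converges to a leaf of smaller dimension.
\item If $\rho(M)\le\ep$, then $\Phi_t(M)$ reaches a leaf of dimension $\dim L$ within time $\rho(M)^2$, and $\rho$ decreases until then. In particular $T(M)\le\rho(M)^2$ if $\dim M>\dim L$.
\item A flow on $(a,b)$, $a>-\infty$, that stays in a compact set as $t\to a$ extends beyond $a$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the flow must accumulate at a leaf of smaller dimension, and then its distance to that leaf decreases. Part (2) follows from (1) and Lemma \ref{dist}. In (3), part (2) rules out accumulation at a leaf of smaller dimension as $t\to a$. So the flow stays in a compact subset of its stratum.
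\end{proof}

\subsection{The isoparametric case}
A polar foliation of a Euclidean space with compact leaves, whose only point leaf is the origin, consists of the parallel and focal submanifolds of a full isoparametric submanifold $M^n$. Its leaf space is the closed chamber $\bar C$ of a Weyl group $W$ without fixed vectors, and its strata are the open faces \cite{T}. We take the positive roots $\alpha$ to be unit vectors and write $\alpha(x)=\langle\alpha,x\rangle$. The simple roots are $\alpha_1,\dots,\alpha_k$, and the multiplicities $m_\alpha\ge1$ have sum $n$. By \cite{LT1}, the MCF on each face is
\begin{equation}\label{ode}
x'=-\sum_{\alpha(x)>0}\frac{m_\alpha\,\alpha}{\alpha(x)}.
\end{equation}

\section{Mean curvature flows collapsing onto a given leaf}\label{s3}

Fix $L$, $p$ and $\sigma$. Let $S=V_0\times\R_{>0}\sigma$. This is a stratum of $\F_p$, with leaves of some dimension $m\ge1$. In this section $c$ denotes constants that may change from line to line.

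\subsection{The rescaled equation}
In the coordinates \eqref{chart}, let $g_\la$ be the metric with coefficients $g_{ij}(\la u,\la v)$. It depends smoothly on $\la$, and $g_0$ is Euclidean. For $\la>0$ it is the pullback of $\la^{-2}g$ by a dilation, which preserves the foliation.

For $y\in S$, take the $g_\la$-mean curvature vector of the leaf at $(0,y)$, and let $Z_\la(y)$ be its Euclidean normal component. By Lemma \ref{basic}, $Z_\la$ is a foliate vector field on $S\cap\{\la|y|<\ep\}$. It is smooth in $(\la,y)$ up to $\la=0$, and $Z_0$ is the mean curvature vector of $\F_p$. The integral curves $x(t)$ of $Z_1$ represent the flows of leaves of type $\sigma$, and $Z_\la(y)=\la Z_1(\la y)$. Substituting
\[t=-\la^2,\qquad \la=e^{-\tau},\qquad x(t)=\la\, y(\tau)\]
turns the MCF into
\begin{equation}\label{resc}
\frac{dy}{d\tau}=Y_\la(y):=y+2Z_\la(y).
\end{equation}

Let $w(y)$ be the volume of the leaf of $\F_p$ through $y\in S$, multiplied by the order of its holonomy group in $S$. The function $w$ is smooth and homogeneous of degree $m$. The first variation formula gives $Z_0=-\nabla\log w$. Hence
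\[Y_0=\nabla f,\qquad f=\tfrac12|y|^2-2\log w .\]
The function $f$ is basic, and is invariant under the elements of $\Gamma$ that preserve $S$.

\begin{lem}\label{cpt}
For each $R$ there are $\la_0>0$ and a compact set $K\subset S$ with the following property. If $0\le\la\le\la_0$, $|y|\le R$, and the integral curve of $Z_\la$ from $y\in S$ exists on $[0,1)$, then $y\in K$.
\end{lem}

\begin{proof}
Otherwise there are such pairs with $\la_j\to0$ and $y_j\to q\in\bar S\setminus S$. The leaf $L_q$ of $\F_p$ has dimension less than $m$. Let $\rho_j$ be the $g_{\la_j}$-distance to $\R^l\times L_q$. On a fixed neighbourhood of $\{0\}\times L_q$, the functions $\rho_j^2$ are basic and converge smoothly to the squared Euclidean distance. By \eqref{hess}, there is a fixed tube $U\subset V$ about $L_q$ such that $Z_{\la_j}(\rho_j^2)\le-1$ on $S\cap U$ for large $j$. Now $\rho_j(y_j)\to0$, while $\rho_j$ is bounded away from zero on $\partial U$. So the curve from $y_j$ stays in $U$ and exists for a time at most $\rho_j(y_j)^2$, a contradiction.
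\end{proof}

\begin{lem}\label{proper}
The sublevel sets of $f$ and its critical set are compact. The critical set is the union of the minimal leaves of $\sigma$, dilated by $\sqrt{2m}$.
\end{lem}

\begin{proof}
Since $\langle Z_0,y\rangle=-m$, the equation $Z_0=-y/2$ says that $|y|^2=2m$ and that the leaf is minimal in its sphere. The integral curve of $Z_0$ from such a point is $\sqrt{1-t}\,y$. So the critical set is compact by Lemma \ref{cpt}.

Let $y_j\to q\in\bar S\setminus S$. Follow $Z_0$ backward from $y_j$ for time $1$, to a point $\tilde y_j$. This is possible by Corollary \ref{trap}(3), because $|y|^2$ is an affine function of time. By Lemma \ref{cpt}, $w(\tilde y_j)$ is bounded. Apply Lemma \ref{dist} to the leaf $L_q$ of $\F_p$. Along the backward curve, the distance $\rho$ to $L_q$ increases from $\rho(y_j)$ to $\ep$, and meanwhile $|Z_0|\ge|\rho'|\ge1/(2\rho)$. Therefore
\[\log\frac{w(\tilde y_j)}{w(y_j)}=\int|Z_0|^2\,dt\ \ge\ \frac12\log\frac{\ep}{\rho(y_j)}\longrightarrow\infty .\]
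So $w$ extends continuously by zero to $\bar S$, and $w\le c|y|^m$ by homogeneity. It follows that $f\to\infty$ both at $\bar S\setminus S$ and at infinity.
\end{proof}

\begin{lem}\label{block}
There are $\tau_0$ and a set $B=\{f\le b\}$, containing the critical set in its interior, such that the following hold for $\tau\ge\tau_0$.
\begin{enumerate}
\item $Y_\la$ points strictly outward along $\partial B$.
\item The elements of $\Col(L,\sigma)$ are exactly the flows represented by solutions $y:[\tau_0,\infty)\to B$ of \eqref{resc}.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{dist} and Corollary \ref{trap}(3), every flow in $\Col(L,\sigma)$ extends to $(-\ep^2/c_0,0)$ and satisfies $\rho^2\le c_0|t|$ there. Thus $|y(\tau)|^2\le c_0$. The integral curve of $Z_\la$ from $y(\tau)$ exists for time exactly $1$. By Lemma \ref{cpt}, $y(\tau)$ lies in a fixed compact set $K$ once $\la\le\la_0$. Choose $b$ larger than the values of $f$ on $K$ and on the critical set. On $\partial B$ we have $\langle Y_\la,\nabla f\rangle=|\nabla f|^2+O(\la)$, which is positive for small $\la$. Conversely, if $y$ stays in $B$, then $x=\la y\to0$.
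\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $E\subset B$ be the set of values $y(\tau_0)$ of the solutions in Lemma \ref{block}(2). For $A\subset S$, write $A^*$ for its image in $(V/\F_p)/\Gamma$. Then $\Col(L,\sigma)=E^*$.

\medskip\noindent{\it Part (1).}
For $\tau\ge\tau'\ge\tau_0$, let $\Psi_{\tau',\tau}:B\to B$ be the map that follows \eqref{resc} backward from time $\tau$ to time $\tau'$. It is well defined by Lemma \ref{block}(1). It induces an embedding of $B^*$ into itself, which is homotopic to the identity by letting $\tau'$ tend to $\tau$. Now
\[E^*=\bigcap_{j\ge0}\Psi_{\tau_0,\tau_0+j}(B^*).\]
This is a decreasing intersection of compact copies of $B^*$. The inclusions correspond to the maps $\Psi_{\tau_0+j,\tau_0+j+1}$, so they are homotopy equivalences. By continuity of \v Cech cohomology, $\check H^\bullet(E^*)\cong\check H^\bullet(B^*)$.

By Lemma \ref{proper}, the flow of $-\nabla f$ deformation retracts $S^*$ onto $B^*$, and $S^*$ is homotopy equivalent to $\sigma^*$. Since $\sigma^*$ is connected, (1) follows.

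The same argument shows that $E/\F_p$ is connected. As $\Gamma$ is finite, $E^*$ is a point if and only if $E/\F_p$ is a point. A connected metric space with two points is uncountable. So for (2) we must show that $E$ is a single leaf of $\F_p$ exactly when $f$ has a single critical leaf.

\medskip\noindent{\it Part (2), necessity.}
Let $\Lambda$ be a critical leaf. Let $D$ be a small disc in $S$ normal to $\Lambda$, with normal coordinates $\xi$. The foliate field $Y_\la$ induces a field $\bar Y_\la$ on $D$, smooth in $(\la,\xi)$. Solutions of \eqref{resc} that stay near $\Lambda$ pass through the same leaves as solutions of $\xi'=\bar Y_\la(\xi)$. Also $\bar Y_0(0)=0$, and $D\bar Y_0(0)$ is the Hessian of $f|_D$.

Extend $\bar Y_\la$ smoothly to small negative $\la$, and consider the autonomous system
\[\xi'=\bar Y_\la(\xi),\qquad\la'=-\la .\]
At the equilibrium $(0,0)$, the form $d\la$ is a left eigenvector of the linearization with eigenvalue $-1$. So it does not vanish on the stable subspace. The stable manifold theorem, which does not require hyperbolicity, gives a solution with $\la>0$ that converges to $(0,0)$. After a shift of $\tau$ we have $\la=e^{-\tau}$. The corresponding flow converges to $L$, so it comes from a leaf of $E$. Distinct critical leaves give distinct leaves of $E$.

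\medskip\noindent{\it Part (2), sufficiency.}
Suppose that $\Lambda$ is the only critical leaf. Then $f$ attains its minimum $f_0$ exactly on $\Lambda$. Let $d=\dist(\cdot,\Lambda)$. Since the leaves are the fibres of a polynomial map, the set $S$, the field $Z_0$ and the function $|\nabla f|=|y+2Z_0|$ are semialgebraic. \L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR} gives $d^{\,a}\le c|\nabla f|$ near $\Lambda$ for some $a\ge1$, and hence on all of $B$. The curve of $-\nabla f$ from $y\in B$ approaches $\Lambda$, so it travels a distance at least $d(y)/2$ while $d\ge d(y)/2$. Therefore
\begin{equation}\label{loj}
d^{\,a+1}\le c\,(f-f_0)\quad\text{on }B .
\end{equation}

Along a solution of \eqref{resc} in $B$ we have $f'\ge\frac12|\nabla f|^2-2c\la^2$, that is,
\[(f-c\la^2)'\ge\tfrac12|\nabla f|^2 .\]
Since $f$ is bounded, $\nabla f\to0$ along a sequence of times tending to infinity. So the nondecreasing function $f-c\la^2$ tends to $f_0$, and $f-f_0\le c\la^2$. By \eqref{loj}, $d\le c\la^\beta$ with $\beta=2/(a+1)\in(0,1]$.

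For large $\tau$, any two such solutions are therefore represented by curves $\xi_1,\xi_2$ in $D$ with $|\xi_i|\le c\la^\beta$. On the segment between $\xi_1$ and $\xi_2$, the matrix $D\bar Y_\la$ differs by $O(\la^\beta)$ from the Hessian of $f$ at its minimum, which is positive semidefinite. Hence
\[\frac{d}{d\tau}|\xi_1-\xi_2|^2\ge-c\,e^{-\beta\tau}|\xi_1-\xi_2|^2 .\]
The coefficient is integrable and $\xi_1-\xi_2\to0$, so $\xi_1=\xi_2$. Thus $E$ is a single leaf.

\medskip\noindent{\it Part (3).}
Here $S/\F_p$ is the product of $V_0$ and an open face of a Weyl chamber. By \eqref{ode}, on this convex set
\[f=\tfrac12|y|^2-2\sum_{\alpha(y)>0}m_\alpha\log\alpha(y)+\text{const}.\]
This function is strictly convex, so it has only one critical point. \qed

\section{The flow through singularities}\label{s4}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Let $M_j\to M$. We show that $\Phi_t(M_j)\to\Phi_t(M)$ uniformly on each compact interval on which $\Phi_t(M)$ is defined, by induction on $\dim M$.

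By Corollary \ref{trap}(2), the extended flow of $M_j$ reaches the stratum of $M$ in a time tending to zero, and until then it stays within $\dist(M_j,M)$ of $M$. Time shifts tending to zero do not affect the claim. So we may assume that $M_j$ lies in the stratum of $M$. Continuous dependence for the ODE gives the claim on compact subintervals of $[0,T(M))$.

If the interval contains $T(M)$, let $L'$ be the limit of the flow of $M$. A diagonal argument gives times $t_j\to T(M)$ such that the two flows are uniformly $o(1)$-close on $[0,t_j]$. In particular $\Phi_{t_j}(M_j)\to L'$. Since $\dim L'<\dim M$, the induction hypothesis applies to this sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Identify the leaves near $L$ with the points near $0$ in $V_0\times\bar C$. The strata there are
\[\Sigma_I=\{\alpha_i>0\text{ for }i\in I,\ \ \alpha_i=0\text{ for }i\notin I\},\qquad I\subset\{1,\dots,k\},\]
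and $\Sigma_\emptyset=\Sigma$. At each collapse the index set decreases, so the extended flow never leaves a wall. Work on the compact set $U=\{\rho\le\ep_1\}$, with $\ep_1$ small. By Corollary \ref{trap}(2), $T_*:=\max T_i\le\rho^2$ on $U$. Define
\[z(M)=\varphi_{-T_*(M)}\big(\Phi_{T_*(M)}(M)\big).\]
The formula for $\Theta\circ\Phi_t$ is immediate from the definitions.

{\it Continuity.} Each $T_i$ is lower semicontinuous by part (1), since the wall is closed. Let $M_j\to M$ and $t=T_i(M)$. Then $\Phi_t(M_j)\to\Phi_t(M)$. By Corollary \ref{trap}(2), the flow of $M_j$ reaches the stratum of $\Phi_t(M)$, which lies in the $i$-th wall, by time $t+o(1)$. So $T_i$ is continuous, and hence so is $z$.

{\it Reversing one collapse.} Let $L'\in\Sigma_I$ be near $L$, and let $J\supsetneq I$. Small convex neighbourhoods of $L'$ meet $\Sigma_J$ in connected sets. So the leaves of $\Sigma_J$ near $L'$ are exactly the leaves of one type at $L'$. The slice of $L'$ is polar. By Theorem \ref{A}(3), exactly one flow in $\Sigma_J$ converges to $L'$ at a prescribed time.

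{\it Inverting $\Theta$.} Given $(z,s)$, let $0=t_0<t_1<\dots<t_r$ be the distinct numbers among $0,s_1,\dots,s_k$, and put $I_j=\{i:s_i\ge t_j\}$. Then $\Theta(M)=(z,s)$ if and only if
\[\Phi_{t_r}(M)=\varphi_{t_r}(z)\quad\text{and}\quad\Phi_t(M)\in\Sigma_{I_j}\ \text{ for }t_{j-1}\le t<t_j,\ 1\le j\le r .\]
Reversing the collapses at $t_r,\dots,t_1$ in turn shows that there is at most one such $M$. It also constructs one when $(z,s)$ is near $(L,0)$. Indeed, Lemma \ref{dist} gives $\rho^2\le\rho(z)^2+2c_0t_r<\ep_1^2$ throughout the construction, so each piece extends back to $t_{j-1}$ by Corollary \ref{trap}(3).

Thus $\Theta$ is a continuous injection of the compact set $U$, and its image is a neighbourhood of $(L,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Apply Theorem \ref{B}(2) to $L=\{0\}$, for which $\Sigma$ is a point and $\Gamma$ is trivial. Since $T_i(rx)=r^2T_i(x)$ for $r>0$, the local statement implies the global one.
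\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Let $n$ be the dimension of the regular leaves. Along their flows $(|x|^2)'=-2n$, so $|\kappa(M)|^2=1-2nT(M)$. On regular leaves, $T$ is lower semicontinuous by ODE theory, and upper semicontinuous by Theorem \ref{B}(1) and Corollary \ref{trap}(2). Hence $\kappa(M)=\Phi_{T(M)}(M)$ is continuous. By Corollary \ref{trap}(2), regular leaves with $T$ bounded away from zero cannot accumulate at a singular leaf. So $\kappa$ is proper.

Let $L$ be a singular leaf of radius $r<1$. The regular part of its slice is connected, so it has one regular slice stratum $\sigma$. By Corollary \ref{trap}(3), each flow in $\Col(L,\sigma)$ exists for all negative times. It lies in the unit sphere exactly at time $-(1-r^2)/2n$. Thus $\kappa^{-1}(L)$ is homeomorphic to $\Col(L,\sigma)$, and Theorem \ref{A} applies. Finally, a proper continuous bijection between these spaces is a homeomorphism.
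\end{proof}

\section{H\"older estimates for isoparametric submanifolds}\label{s5}

Let $P=(P_1,\dots,P_k)$ be basic invariants of $W$, with degrees $d_1\le\dots\le d_k=h$ and $P_1=|x|^2$. We use two facts from \cite{LT1} about solutions of \eqref{ode} in the open chamber $C$.
\begin{enumerate}
\item[(i)] The distance between two solutions is nondecreasing.
\item[(ii)] $P(x(t))$ is an integral curve of a polynomial vector field on $\R^k$ whose $j$-th component depends only on the first $j-1$ coordinates.
\end{enumerate}
The flow in (ii) is polynomial, and it commutes with translations in the last coordinate. We write $\kappa(x)$ for the limit of the flow from any $x\in C$. For $q\in\bar C$, equation \eqref{ode} gives
\begin{equation}\label{key}
\frac d{dt}|x-q|^2=-2\sum_\alpha m_\alpha\frac{\alpha(x-q)}{\alpha(x)}\ \ge\ -2n .
\end{equation}

For $A_k$, the first lemma is the classical H\"older continuity of the roots of a polynomial.

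\begin{lem}\label{chev}
Let $W$ be a finite reflection group whose basic invariants $P$ have degrees at most $h$. On bounded sets, $\dist(x,Wy)^h\le c\,|P(x)-P(y)|$.
\end{lem}

\begin{proof}
We use induction on $|W|$. After splitting off the fixed subspace, we may assume that $W$ fixes no nonzero vector. We may also take $x,y\in\bar C$, so that $\dist(x,Wy)=|x-y|$. Put $R=\max(|x|,|y|)$.

First let $R=1$. Since $P$ is injective on $\bar C$, by compactness it suffices to treat $x,y$ near one unit vector $q$. The stabilizer $W_q$ is a proper parabolic subgroup. Its basic invariants $Q$ have degrees at most $h$, because Coxeter numbers do not increase on passing to a subdiagram. Write $P=G\circ Q$ with $G$ polynomial. The Jacobian of a system of basic invariants is a nonzero multiple of the product of the positive roots. So $\det DG\circ Q$ is a nonzero multiple of $\prod_{\alpha(q)\ne0}\alpha$, and $G$ is a diffeomorphism near $Q(q)$. By induction,
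\[|x-y|^h\le\dist(x,W_qy)^h\le c|Q(x)-Q(y)|\le c'|P(x)-P(y)|.\]
For general $R$, scaling gives $|x-y|^h\le c\sum_iR^{h-d_i}|P_i(x)-P_i(y)|$.
\end{proof}

\begin{lem}\label{near}
There is a constant $c$ with $|\kappa(y)-y|\le c\,\dist(y,\partial C)$ for all $y\in C$.
\end{lem}

\begin{proof}
Let $\delta=\min_i\alpha_i(y)=\dist(y,\partial C)$, and let $A$ be a large constant. For one of the numbers $s=A^j\delta$, $0\le j<k$, no $\alpha_i(y)$ lies in $(s,As)$. Define $q\in\partial C$ by $\alpha_i(q)=0$ if $\alpha_i(y)\le s$, and $\alpha_i(q)=\alpha_i(y)$ otherwise. There are $c_1,c_2>0$, depending only on $W$, such that $|y-q|\le c_1s$ and each positive root has $\alpha(q)=0$ or $\alpha(q)\ge c_2As$. While $|x-q|\le c_1s$, the identity in \eqref{key} gives
\[\frac d{dt}|x-q|^2\le-2+\frac{2nc_1}{c_2A-c_1},\]
which is negative for large $A$. So the flow from $y$ stays within $c_1s$ of $q$, and $|\kappa(y)-y|\le2c_1A^{k-1}\delta$.
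\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $x(\cdot)$ and $y(\cdot)$ be the flows from the unit vectors $x$ and $y$. Assume $t:=T(x)\le T(y)$, so that $x(t)=\kappa(x)$ and $t\le1/2n$. Put $\delta=|\kappa(x)-\kappa(y)|\le2$.

{\it Upper bound.} By (ii), $|P(x(t))-P(y(t))|\le c|x-y|$. Lemma \ref{chev} gives $|\kappa(x)-y(t)|\le c|x-y|^{1/h}$. Since $\kappa(x)\in\partial C$, Lemma \ref{near} gives $|\kappa(y)-y(t)|\le c|\kappa(x)-y(t)|$. These two estimates prove the bound.

{\it Lower bound.} From $|\kappa|^2=1-2nT$ we get $T(y)-t\le\delta/n$. Integrating \eqref{key} along $y(\cdot)$ with $q=\kappa(y)$ gives $|y(t)-\kappa(y)|^2\le2\delta$. By (i),
\[|x-y|\le|\kappa(x)-y(t)|\le\delta+\sqrt{2\delta}\le2\sqrt{2\delta}.\]

{\it The exponent $1/h$ is optimal.} Let $x\in C$ be the unit vector whose leaf is minimal in the sphere, so that $\kappa(x)=0$. The map $P$ is a diffeomorphism near $x$. For small $s>0$ choose $y$ near $x$ with $P(y)=P(x)+(0,\dots,0,s)$. Then $|y|=1$ because $k\ge2$, and $|x-y|\le cs$. By (ii), $P_k(y(t))-P_k(x(t))=s$ for all $t\le T(y)$. At $t=T(y)$ both points have norm $|\kappa(y)|$. Hence $s\le c|\kappa(y)|^h$, and so $|x-y|^{1/h}\le c|\kappa(x)-\kappa(y)|$.

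{\it The exponent $2$ is optimal.} Let $q$ be a unit vector in the interior of the wall $\alpha_1=0$, and put $x_s=\sqrt{1-s^2}\,q+s\alpha_1$. By Corollary \ref{trap}(2), the flow from $x_s$ stays near $q$ and reaches the wall in time $O(s^2)$. Near $q$, the component of \eqref{ode} parallel to the wall is bounded. Hence $\kappa(x_s)=q+O(s^2)$. So $|\kappa(x_{2s})-\kappa(x_s)|=O(s^2)$, whereas $|x_{2s}-x_s|\ge s$.
\end{proof}

\section{Mean curvature flows for non-polar foliations}\label{s6}

\begin{eg}{\bf Torus actions}

For a torus action, $V_1$ is a sum of complex lines with nonzero weights $\mu_1,\dots,\mu_r$. Let $\sigma$ be the regular slice stratum. If the weights are linearly independent, the slice is polar. Otherwise at least two index sets give bases of their span. For each of them, the sum of the corresponding lines contains a minimal product of circles, which is a regular orbit. So for torus actions $\Col(L,\sigma)$ is a point if and only if the slice is polar. For example, if the slice is the Hopf action on $\mathbb C^r$ and $\Gamma$ is trivial, then $\Col(L,\sigma)$ has the \v Cech cohomology of $\mathbb CP^{r-1}$, whatever the invariant metric on $X$.
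\end{eg}

\begin{eg}{\bf A ball of flows with the same limit}

Let $Sp(1)$ act on $\operatorname{Im}\mathbb H\oplus\mathbb H$ by $a\cdot(v,u)=(ava^{-1},au)$, and take $L=\{0\}$. The regular slice stratum is $\sigma=\{u\ne0\}$. The map $(v,u)\mapsto u^{-1}vu$ identifies $\sigma^*$ with the open unit ball of $\R^3$. Right multiplication on $u$ rotates this ball, so the spherical MCF is radial.

The Killing field of $\zeta\in\operatorname{Im}\mathbb H$ has squared length $4|\zeta\times v|^2+|\zeta|^2|u|^2$. With $s=|v|$, the volume of an orbit in the unit sphere is therefore proportional to
\[|u|\,(|u|^2+4|v|^2)=\sqrt{1-s^2}\,(1+3s^2).\]
This function increases up to $s=\sqrt5/3$ and then decreases. So the spherical flow exists for all positive time exactly when $s\le\sqrt5/3$. These are the orbits whose Euclidean flow converges to the origin. Thus $\sigma^*$ is contractible, but $\Col(L,\sigma)$ is a closed $3$-ball.
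\end{eg}

\begin{eg}{\bf Composed Clifford foliations}

Let $A_0,\dots,A_m$ be a Clifford system on $\R^{2l}$ with $l>m+1$. The map $\pi(x)=(\langle A_ix,x\rangle)_{i}$ takes $S^{2l-1}$ onto the closed unit ball of $\R^{m+1}$. Let $\{M_y\}_{y\in\bar C}$ be a full isoparametric family in $\R^{m+1}$ of codimension $k\ge2$. By Radeschi \cite{R}, the sets $\pi^{-1}(M_y)$, $|y|\le1$, form a singular Riemannian foliation of $S^{2l-1}$, which is inhomogeneous if $m\ge10$. Its leaf space $\bar C\cap\{|y|\le1\}$ is a Coxeter simplex of constant curvature $4$. Let $\F$ be the cone over this foliation. Then $\F$ is not polar, but its slices at nonzero points are polar by \cite{LyT}.

We check the criterion at the origin. On the sphere, the components $y_i$ of $\pi$ satisfy
\[\langle\nabla y_i,\nabla y_j\rangle=4(\delta_{ij}-y_iy_j),\qquad\Delta y_i=-4l\,y_i.\]
So $\pi$ pushes the volume measure forward to a multiple of $(1-|y|^2)^{(l-m-2)/2}dy$. By the coarea formula, the fibres over the open ball have volume proportional to $(1-|y|^2)^{(l-m-1)/2}$. The fibres over $|y|=1$ are great $(l-1)$-spheres. On vectors tangent to the spheres $|y|=\text{const}$, the quotient metric is a quarter of the Euclidean one.

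The strata are the open faces of the simplex. On a face contained in $|y|<1$, the logarithm of the volume of the leaves is
\[\frac{l-m-1}{2}\log(1-|y|^2)+\sum_{\alpha(y)>0}m_\alpha\log\alpha(y)+\text{const},\]
which is strictly concave. On a face contained in $|y|=1$, the volume is proportional to that of $M_y$, which has one critical point by the proof of Theorem \ref{A}(3). So each stratum contains exactly one minimal leaf.

By Theorem \ref{A}, every $\Col(L,\sigma)$ is a point, and by Corollary \ref{E} the collapse map is a homeomorphism. The proof of Theorem \ref{B}(2) used polarity only for this uniqueness and for the face structure of the leaf space. Hence the collapse times define a homeomorphism $\R^{2l}/\F\to[0,\infty)^{k+1}$.
\end{eg}

\end{document}
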